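\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\begin{center}
{\bf Parabolic Subgroups of Finite Classical Groups: Cycle Indices,\\
Hall-Littlewood Polynomials, and Exact Rates of Convergence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cycle indices are obtained for all parabolic subgroups of the finite general linear, unitary, symplectic and orthogonal groups, in every characteristic. They are used to find the limiting proportions of separable, cyclic and semisimple elements as any set of block sizes tends to infinity, and to determine the exact exponential rate of convergence in each block size. The three rates are $q^{-n}$, $q^{-2n}$, $q^{-n}$ for a block of a linear group or a nondegenerate block. For a totally singular block they are $q^{-2n/3}$, $q^{-4n/3}$, $q^{-2n/3}$. This extends and sharpens results of Fulman on affine groups and of Brown, Praeger and Giudici on subspace stabilizers.
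\end{abstract}

\begin{center}
Key words: Parabolic subgroup, classical group, cycle index, cyclic matrix, Hall-Littlewood polynomial.
\end{center}

\section{Introduction}

Many algorithms for matrix groups over finite fields draw random elements until one with a convenient canonical form appears. Their analysis calls for the proportions of matrices which are \emph{separable} (the characteristic polynomial is square free), \emph{cyclic} (the minimal and characteristic polynomials agree) or \emph{semisimple} (the minimal polynomial is square free). Exact answers come from cycle indices, introduced for $GL(n,q)$ by Kung \cite{Ku} and Stong \cite{St}. For the classical groups themselves, limits and exponential error bounds appear in \cite{F1}, \cite{W2}, \cite{FNP}.

Less is known for parabolic subgroups. Fulman \cite{F2} found the cycle indices of the affine group $A(n,q)$ and of the stabilizer of a line in $GL(n+1,q)$. He computed the three limits and bounded the rate of convergence for the first two. Brown, Praeger and Giudici \cite{BPG} studied cyclic matrices in the stabilizer of an $r$-space, with $r$ fixed. They gave a procedure for finding the limit, carried it out for $r=1,2$, and proved the error bound $O(d^{-n})$ for $d<q(q-1)$. The paper \cite{BGGP} gives estimates uniform in $r$, and reports that the thesis \cite{B} also treats separable matrices. We know of no such results for longer flags or for proper parabolic subgroups of the other classical groups.

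The present paper treats all parabolic subgroups of all four types of classical group. Section \ref{S2} factors their cycle indices and expresses the factors by Hall-Littlewood polynomials. The factors for $z\pm1$ in symplectic and orthogonal groups are an exception. We have no closed form for them in general, but we evaluate them for the three properties above. Section \ref{S3} deduces the limit law of the rational canonical form.

Section \ref{S4} proves the main result, Theorem \ref{main}. The three proportions converge when any set of block sizes tends to infinity, with an error bound uniform in the other sizes. The exact exponential rate in a block of size $n$ is as follows.
\[
\begin{array}{l|ccc}
 &\mbox{separable}&\mbox{cyclic}&\mbox{semisimple}\\ \hline
\mbox{linear or nondegenerate block}&q^{-n}&q^{-2n}&q^{-n}\\
\mbox{totally singular block}&q^{-2n/3}&q^{-4n/3}&q^{-2n/3}
\end{array}
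\]
Thus the constant $q(q-1)$ of \cite{BPG} can be raised to $q^2$ and no further. The second row has no counterpart in $GL(n,q)$. It says, for instance, that the proportion of cyclic elements in the stabilizer of a Lagrangian subspace in $Sp(2n,q)$ is within $O(q^{-4n/3})$ of its limit, and that $4/3$ cannot be increased.

Section \ref{S5} gives formulas for the limits. For example, in the stabilizer of a flag in $GL(n,q)$ with $k$ blocks, all growing, the proportion of cyclic elements tends to
\[
(1-1/q)^k\prod_{\phi\ne z}\frac{1-q^{-\deg\phi}(1-q^{-\deg\phi})^k}{1-q^{-\deg\phi}}
=1-\binom k2q^{-2}+O(q^{-3}),
\]
where $\phi$ runs over monic irreducible polynomials.

\section{Cycle Indices of Parabolic Subgroups}\label{S2}

We follow \cite{Mac} for partitions and symmetric functions. In particular $P_\lambda(x;t)$ is the Hall-Littlewood polynomial, $n(\lambda)=\sum(i-1)\lambda_i$, and $b_\lambda(t)=\prod_i(t;t)_{m_i(\lambda)}$, where $(t;t)_m=(1-t)\cdots(1-t^m)$. For a list $Y$ of variables, $Y[t]$ is the list of all $yt^j$ with $y\in Y$ and $j\ge0$. The partition $\lambda_\phi(g)$ lists the exponents of the irreducible polynomial $\phi$ in the elementary divisors of $g$.

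Let $V$ be a vector space over $F_q$, or over $F_{q^2}$ in the unitary case. It carries no form, or a nondegenerate hermitian, alternating or quadratic form. A quadratic form is called nondegenerate if its polar form is. Let $G$ be the full isometry group. By a parabolic subgroup we mean the stabilizer $P$ of a flag
\[0=W_0\subseteq W_1\subseteq\cdots\subseteq W_k,\]
where $W_k=V$ in the linear case and $W_k$ is totally singular otherwise.

Put $n_i=\dim_{F_q}W_i/W_{i-1}$, which is even in the unitary case. In the linear case the set of \emph{blocks} is $I=\{1,\dots,k\}$, and all blocks are called \emph{ordinary}. Otherwise $I=\{0,\dots,k\}$, the blocks $1,\dots,k$ are called \emph{singular}, and block $0$ is ordinary. It stands for $V_0=W_k^\perp/W_k$. Its size $n_0$ is $\dim_{F_{q^2}}V_0$ in the unitary case and $\lfloor\frac12\dim V_0\rfloor$ in the symplectic and orthogonal cases.

There are six \emph{families}: $GL$, $U$, $Sp$, $O^+$, $O^-$, and $O$ (odd dimension, $q$ odd). By Witt's theorem, the family and $\n=(n_i)_{i\in I}$ determine $P$. We take a variable $u_i$ for each block and put $\theta_i=1-u_i$, except that $\theta_i=1-u_i^2$ for a singular block of a unitary group.

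Next we group the monic irreducible polynomials $\phi\neq z$ into \emph{places} $\p$, each with a degree $d$ and a sign $\chi$. In the linear case each $\phi$ is a place, with $d=\deg\phi$ and $\chi=1$. Otherwise let $\phi^*$ be obtained by replacing each root $\alpha$ by $\alpha^{-1}$, or by $\alpha^{-q}$ in the unitary case. In the symplectic and orthogonal cases we set aside the $e=\gcd(2,q-1)$ \emph{exceptional} polynomials $z\pm1$; in the other cases $e=0$. The remaining sets $\{\phi,\phi^*\}$ are the places. We put $\chi=1$ if $\phi\neq\phi^*$ and $\chi=-1$ if $\phi=\phi^*$. The degree $d$ is the sum of the degrees of the members of $\p$ in the unitary case, and half that sum in the symplectic and orthogonal cases. A place with $\chi=1$ is called \emph{split}. Write $\lambda_\p=\lambda_\phi$ and
\[X=q^{-d},\qquad t=\chi X,\qquad y_i=(u_i/q)^d.\]
The list $Y_\p$ of \emph{letters} contains $y_i$ for each ordinary block, and both $y_i$ and $\chi y_i$ for each singular block.

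\begin{lemma}\label{zeta}
Let $\zeta(w)=\prod_\p(1-w^d)^{-1}$, $L(w)=\prod_\p(1-\chi w^d)^{-1}$ and $K=\zeta L$. Then
\[
\begin{array}{l|ccc}
&\zeta&L&K\\ \hline
\mbox{linear}&\frac{1-w}{1-qw}&\frac{1-w}{1-qw}&\\[3pt]
\mbox{unitary}&\frac{1+w}{1-qw}&\frac{1-w}{1+qw}&\frac{1-w^2}{1-q^2w^2}\\[3pt]
\mbox{symplectic, orthogonal}&\frac{(1-w)^e}{1-qw}&1-w&\frac{(1-w)^{e+1}}{1-qw}
\end{array}
\]
\end{lemma}

\begin{proof}
These identities are standard; see \cite[Chapter 1]{FNP}. By unique factorization, $\zeta$ in the linear case and $K$ in the other cases count the monic polynomials prime to $z$ and to the exceptional polynomials. In the nonlinear cases $\zeta$ counts the self-dual ones among them. In the unitary case there are $(q+1)q^{m-1}$ of degree $m\geq1$. In the remaining cases they are the polynomials $z^mh(z+1/z)$ with $h$ monic of degree $m$ and $h(\pm2)\ne0$.
\end{proof}

The next lemma restates known facts about Green polynomials. Its linear case is the usual description of invariant flags by modified Hall-Littlewood polynomials (see for example \cite{R}). Related unitary formulas occur in \cite{CO} and \cite{SV}.

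\begin{lemma}\label{green}
Let $g$ be unipotent of Jordan type $\lambda$ in $G'=GL(N,Q)$ (with $\chi=1$) or $G'=U(N,Q)$ (with $\chi=-1$), and let $t=\chi/Q$. Define $\Phi$ and $\mathbf a$ as follows.
\begin{enumerate}
\item In the linear case, $\Phi$ is the sum of $\prod_i a_i^{\dim W_i/W_{i-1}}$ over the $g$-invariant flags with $l$ steps, and $\mathbf a=(a_1,\dots,a_l)$.
\item In the unitary case, $\Phi$ is the sum of $a_0^{\dim V_0}\prod_i a_i^{2\dim W_i/W_{i-1}}$ over the $g$-invariant totally singular flags with $k$ steps, dimensions being over $F_{Q^2}$, and $\mathbf a=(a_0,a_1,-a_1,\dots,a_k,-a_k)$.
\end{enumerate}
Then $\Phi/|C_{G'}(g)|=t^{n(\lambda)}P_\lambda(Q^{-1}\mathbf a[t];t)$.
\end{lemma}

\begin{proof}
The permutation character on flags of a given type is Harish-Chandra induced from the trivial character of a Levi subgroup. That trivial character is the average of the Deligne-Lusztig characters $R_T(1)$ over the Weyl group of the Levi subgroup, and induction is transitive \cite[Chapters 11, 12]{DM}.

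The maximal tori $T_\nu$ of $G'$ are indexed by partitions $\nu$ of $N$. A Levi factor $GL(m,Q)$ or $U(m,Q)$ contributes the parts of a partition $\mu$ of $m$ with probability $1/z_\mu$. A factor $GL(m,Q^2)$ of a unitary Levi subgroup contributes the parts of $2\mu$ with the same probability. Now $p_r(a,-a)/r$ is $a^{2s}/s$ for $r=2s$, and is $0$ for odd $r$. Hence in both cases
\[\Phi=\sum_\nu z_\nu^{-1}p_\nu(\mathbf a)\,R_{T_\nu}(1)(g).\]
The value $R_{T_\nu}(1)(g)$ is the Green polynomial $Q^\lambda_\nu(1/t)$. For $GL$ this goes back to Green \cite{G}, and for $U$ it is Ennola duality \cite{HS}, \cite{Ka}. By \cite[III.7]{Mac} the sum is therefore $t^{-n(\lambda)}b_\lambda(t)P_\lambda(\mathbf a[t];t)$. Finally $|C_{G'}(g)|=Q^{|\lambda|}t^{-2n(\lambda)}b_\lambda(t)$ by \cite{W1}.
\end{proof}

Give $g$ the weight $\mathrm{wt}(g)=\prod x_{\p,\lambda_\p(g)}$, where $\p$ runs over the places and exceptional polynomials, and $x_{\p,\emptyset}=1$ for all but finitely many $\p$. The \emph{cycle index} is
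\[\cZ=\sum_\n\frac{u^\n}{|P|}\sum_{g\in P}\mathrm{wt}(g).\]

In the orthogonal case we first sum over all isometry types of $V_0$, replacing $u_0^{n_0}$ by $v^{\dim V_0}$ where $v^2=u_0$. We also form the \emph{signed} series $\cZ^-$, in which each term is multiplied by $\psi(V_0)$. Here $\psi$ is a character of the Witt group which is $-1$ on the anisotropic plane. The two spaces of a given odd dimension have the same isometry group, so they cancel in $\cZ^-$. Splitting $\cZ$ into its even and odd parts in $v$, the series for the individual families are
\begin{equation}\label{orth}
\tfrac12(\cZ^{\rm even}\pm\cZ^-)\ \mbox{ for }O^\pm,\qquad \tfrac1{2v}\cZ^{\rm odd}\ \mbox{ for }O.
\end{equation}

For an exceptional polynomial $\phi$, its \emph{factor} is the series defined in the same way, using only the $g$ whose characteristic polynomial is a power of $\phi$ and only the weight $x_{\phi,\lambda_\phi(g)}$. Let $\cR$ be the product of these $e$ factors, and let $\cR^-$ be its signed version.

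\begin{theorem}\label{index}
In all cases
\[\cZ=\cR\prod_\p\ \sum_\lambda x_{\p,\lambda}\,t^{n(\lambda)}P_\lambda(Y_\p[t];t).\]
The signed series is given by the same formula with $\cR^-$ in place of $\cR$ and the letter $\chi y_0$ in place of $y_0$.
\end{theorem}

\begin{proof}
Collect the elements of $P$ into conjugacy classes. Then $\cZ$ becomes a sum over isomorphism classes of triples (space, flag, isometry $g$ fixing the flag), each divided by its number of automorphisms. Primary decomposition writes a triple canonically as an orthogonal sum of triples, one for each place or exceptional polynomial, and these can be chosen independently. The monomial, the weight, $\psi$ and the automorphism group are all multiplicative. So $\cZ$ factors, and the exceptional polynomials give $\cR$.

Fix a place, put $Q=q^d$, and let $N$ be the multiplicity of $\phi$. By \cite{W1}, the space together with the semisimple part of $g$ is determined by $N$. The centralizer of the semisimple part is $GL(N,Q)$ or $U(N,Q)$ according as $\chi=1$ or $-1$. The unipotent part of $g$ has type $\lambda_\p(g)$ in this group. A flag is $g$-invariant exactly when it is invariant under both parts.

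In the linear case Lemma \ref{green} now applies with $a_i=u_i^d$.

At a split place of another group, the space is a sum $V_\phi\oplus V_{\phi^*}$ of dual totally singular subspaces. An invariant totally singular subspace is the sum of an invariant subspace of $V_\phi$ and the annihilator in $V_{\phi^*}$ of an invariant subspace of $V_\phi$ containing it. Our flags therefore correspond to invariant flags of $V_\phi$ with $2k+1$ steps. Steps $i$ and $2k+2-i$ contribute to block $i$, and the middle step contributes to block $0$. So Lemma \ref{green} applies with $\mathbf a=(u_1^d,\dots,u_k^d,u_0^d,u_k^d,\dots,u_1^d)$.

If $\chi=-1$, our flags are the invariant totally singular flags of the hermitian space over $F_{Q^2}$, and Lemma \ref{green} applies with $a_i=u_i^d$. In every case $Q^{-1}\mathbf a=Y_\p$.

In the orthogonal case, the component at a place has type $\chi^N$ \cite{W1}. The exponent of $u_0^d$ has the same parity as $N$ when $\chi=-1$. This gives the signed formula.
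\end{proof}

For $GL$ with $k=2$, the coefficient of $u_1$ is the cycle index of the line stabilizer found in \cite{F2}.

\section{Measures on Partitions}\label{S3}

For a place $\p$ define
\[M_\p(\lambda;u)=t^{n(\lambda)}P_\lambda(Y_\p[t];t)\prod_{y\in Y_\p[t]}(1-y).\]
This is an entire function of $u$. For $0<u_i\le1$ it is nonnegative by Lemma \ref{green}. It then sums to $1$, because $\sum_\lambda t^{n(\lambda)}P_\lambda(x;t)=\prod(1-x_j)^{-1}$ \cite[p.~219]{Mac}. Write $M_\p$ for the probability measure obtained when all $u_i=1$. In the linear case it also arises from cokernels of products of $k$ random matrices \cite{NV}.

\begin{theorem}\label{law}
Fix a family, $k$, $q$, and partitions $\mu_\p$ for $\p$ in a finite set $S$ of places. Choose $g$ uniformly in $P$. For every $r>1$,
\[\mathrm{Prob}\big(\lambda_\p(g)=\mu_\p\mbox{ for all }\p\in S\big)=\prod_{\p\in S}M_\p(\mu_\p)+O(r^{-\min n_i}).\]
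\end{theorem}

\begin{proof}
Let $B(u)=\prod_{\p\in S}M_\p(\mu_\p;u)$. By Theorem \ref{index}, imposing the conditions multiplies the cycle index with all $x_{\p,\lambda}=1$ by $B$. Outside the families $O^\pm$, the generating function of the probabilities is thus $B\prod_i\theta_i^{-1}$. The probability is then the sum of the coefficients of $u^\m$ in $B$ over $\m\le\n$. For $O^\pm$, formula (\ref{orth}) adds the term $\frac12(\pm B^--B)\prod_{i\geq1}\theta_i^{-1}$, where $B^-$ is the signed version of $B$. Since $B$ and $B^-$ are entire, Cauchy's estimate finishes the proof.
\end{proof}

\section{Exact Rates of Convergence}\label{S4}

Let $E$ be one of $s$, $c$, $ss$, standing for separable, cyclic and semisimple. Fix a family, $k$ and $q$. Let $p_E(\n)$ be the proportion of elements of $P$ with property $E$, and let $F_E=\sum p_E(\n)u^\n$. For $O^-$ we put $p_E(\n)=0$ when $n_0=0$. Since the line stabilizer is the product of $A(n,q)$ with the scalars, the affine group has the proportions of $GL$ with $\n=(1,n)$.

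\subsection{The generating functions}

The three properties say that every $\lambda_\phi(g)$ has at most one box, one row, or one column respectively. Let $\sigma=\sum_{y\in Y_\p}y$ and $\Pi=\prod_{y\in Y_\p}(1-y)$. The factor of $\p$ in Theorem \ref{index} becomes
\begin{equation}\label{local}
f_s=1+\frac{\sigma}{1-t},\qquad f_c=\frac{\Pi^{-1}-t}{1-t},\qquad
f_{ss}=\sum_{(a_y)}t^{\binom{|a|}2}\prod_{y\in Y_\p}\frac{t^{\binom{a_y}2}y^{a_y}}{(t;t)_{a_y}}.
\end{equation}
Here the $a_y$ are nonnegative integers with sum $|a|$. The formula for $f_c$ follows from
\[1+(1-t)\sum_{m\ge1}P_{(m)}(x;t)=\prod_j\frac{1-tx_j}{1-x_j},\]
whose right side telescopes. The others follow from $P_{(1^m)}=e_m$ and $e_m(1,t,t^2,\dots)=t^{\binom m2}/(t;t)_m$. We write $f_E^-$ for the signed versions.

\begin{lemma}\label{gf}
We have $F_E=R_E\prod_\p f_E$, except that
\[F_E=R_E\prod_\p f_E\pm R_E^-\prod_\p f_E^-\quad\mbox{for }O^\pm.\]
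With $D=\prod_{i\in I}(1-u_i/q)$, the prefactors are $R_s^-=R_c^-=\frac12$ and
\[
\begin{array}{c|cccc}
&GL,\ U&Sp&O&O^\pm\\ \hline
R_s&1&1&1&\frac12(1+(e-1)u_0)\\[2pt]
R_c&1&D^{-e}&D^{-1}&\frac12(1+u_0D^{-e})
\end{array}
\]
The functions $R_{ss}$ and $R_{ss}^-$ are entire. They are the $e$th powers of the series $\sum u^\n/|P|$ and of its signed version, separated into families as in (\ref{orth}).
\end{lemma}

\begin{proof}
We need the factor of $z-1$; multiplying by $-1$ gives that of $z+1$. A semisimple unipotent element is the identity, and $|P|\geq|G(V_0)|\prod_{i\ge1}|GL(n_i,q)|$, where $G(V_0)$ is the isometry group of $V_0$. This proves the last assertion.

A separable unipotent element acts on a space of dimension at most $1$. So its factor is $1+v$ for orthogonal groups with $q$ odd, and $1$ otherwise. The signed factor is $1$.

Now let $g$ be unipotent with one Jordan block, and let $\omega(V)$ be the proportion of such elements in $G$. The element $g$ has a unique invariant subspace $U_j$ of each dimension $j$, and $U_j^\perp=U_{\dim V-j}$. Suppose $\dim V\ge3$. Then $U_1$ is spanned by $\xi=(g-1)x$ with $x\in U_1^\perp$. In the orthogonal case the quadratic form takes the value $-(x,\xi)=0$ at $\xi$. So $U_1$ is singular, and $g$ induces a single Jordan block on $V'=U_1^\perp/U_1$.

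Conversely, fix a hyperbolic pair $\xi,\xi'$, and identify $V'$ with its orthogonal complement. Consider the isometries which fix $\xi$ and induce a given single Jordan block $g'$ on $V'$. They satisfy
\[g\xi'\equiv\xi'+a\pmod{\langle\xi\rangle},\qquad gx=g'x-(g'x,a)\xi\quad(x\in V'),\]
and $a$ is equidistributed in $V'$. Such a $g$ has a one-dimensional fixed space exactly when $a\notin\mathrm{im}(g'-1)=\ker(g'-1)^\perp$. Each single Jordan block lies in exactly one line stabilizer, so
\[\omega(V)=\frac1{q-1}\,\omega(V')\,(1-1/q)=\frac{\omega(V')}q.\]

The initial values are $1/q$ for $Sp(2,q)$ and $1/2$ for $O(1,q)$. For $O^\pm(2,q)$ they are $0$ if $q$ is odd and $1/2$ if $q$ is even; in the latter case the fixed line is nonsingular. By induction $U_j$ is totally singular when $2j<\dim V$. When $2j=\dim V$ it is totally singular only in the symplectic case. Thus $g$ fixes exactly one flag of each type, except that it fixes none with $V_0=0$ in the orthogonal case.

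The cyclic factor is therefore $1/D$ for $Sp$. For orthogonal groups it is $1+v/D$ if $q$ is odd and $1+v^2/D$ if $q$ is even. The two isometry types cancel in the signed factor, which is $1$. Now apply (\ref{orth}).
\end{proof}

\subsection{The main theorem}

Put $\kappa=1$ for $E=s,ss$ and $\kappa=2$ for $E=c$. Put $\rho_i=\kappa$ for an ordinary block and $\rho_i=2\kappa/3$ for a singular block.

\begin{theorem}\label{main}
Fix a family, $k$, $q$, $E$, and a nonempty set $J\subseteq I$.
\begin{enumerate}
\item As $n_j\to\infty$ for all $j\in J$, the other sizes being fixed, $p_E(\n)$ tends to a limit $p_E^J(\n)$. This limit is the coefficient of $\prod_{i\notin J}u_i^{n_i}$ in $F_E\prod_{j\in J}\theta_j$, evaluated at $u_j=1$ for $j\in J$.
\item For each $\epsilon>0$ there is a constant $C$, independent of $\n$, such that
\[|p_E(\n)-p_E^J(\n)|\le C\sum_{j\in J\ {\rm ordinary}}q^{-(\kappa-\epsilon)n_j}+C\sum_{j\in J\ {\rm singular}}q^{-2\kappa n_j/3}.\]
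\item Let $J=\{i\}$, and fix any values of the other sizes. Unless $p_E(\n)=0$ for all $n_i$,
\[\limsup_{n_i\to\infty}|p_E(\n)-p_E^J(\n)|^{1/n_i}=q^{-\rho_i}.\]
\end{enumerate}
\end{theorem}

The proof compares the Euler products with the rational functions of Lemma \ref{zeta}. This device goes back to Estermann \cite{E}, and it is used for classical groups in \cite{W2} and \cite{FNP}.

Fix a block $i$, and abbreviate $u=u_i$, $w=u/q$, $y=y_i=w^d$. Write $\sigma=\sigma_i+\sigma'$ and $\Pi=\Pi_i\Pi'$, where $\sigma_i$ and $\Pi_i$ come from the letters of block $i$. Let $Z_j=\zeta$ for an ordinary block and $Z_j=K$ for a singular block, except that $Z_0=L$ in the signed product. Then
\[\prod_\p(\Pi')^{-1}=\prod_{j\ne i}Z_j(u_j/q),\]
and each $\theta_jZ_j(u_j/q)$ is a polynomial.

Define $\beta_\p$ and $T=\prod_\p\beta_\p$ by the following table. In it $[x]=(1-x)(1-\chi x)$, and ``signed'' refers to block $0$ of the signed product.
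\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{ll|c|c}
E&\mbox{block }i&\beta_\p&T\\ \hline
s,ss&\mbox{ordinary}&1+y&\zeta(w)/\zeta(w^2)\\
s,ss&\mbox{signed}&1+\chi y&L(w)/\zeta(w^2)\\
s,ss&\mbox{singular}&\dfrac{(1-y^2)[y^2]}{[y][y^3]}&\dfrac{K(w)K(w^3)}{\zeta(w^2)K(w^2)}\\
c&\mbox{ordinary}&\dfrac{1+ty}{1-y}&\dfrac{\zeta(w)L(w/q)}{\zeta(w^2/q^2)}\\
c&\mbox{signed}&\dfrac{1+Xy}{1-\chi y}&\dfrac{L(w)\zeta(w/q)}{\zeta(w^2/q^2)}\\
c&\mbox{singular}&\dfrac{1-Xy^2}{[y][Xy][X^2y^3]}&\dfrac{K(w)K(w/q)K(w^3/q^2)}{\zeta(w^2/q)}
\end{array}
\]
Let $f$ be $f_E$ or $f_E^-$, and put $\tau_\p=\Pi'f/\beta_\p$. Near the origin,
\begin{equation}\label{fact}
\prod_\p f=T\,\prod_{j\ne i}Z_j(u_j/q)\,\prod_\p\tau_\p .
\end{equation}

Take $0<\epsilon\le1/100$ and $\eta=\epsilon/2$. Let $\Delta$ be the polydisc $|u|\le q^r$, $|u_j|\le q^\eta$ $(j\ne i)$. Here $r=\kappa-\epsilon$ if block $i$ is ordinary, and $r=2\kappa/3+\epsilon$ if it is singular.

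\begin{lemma}\label{est}
Each $\tau_\p$ is holomorphic on $\Delta$, and $\tau_\p=1+O(X^{1+\eta})$ uniformly on $\Delta$ and in $\p$. Hence $\prod_\p\tau_\p$ converges absolutely and uniformly on $\Delta$.
\end{lemma}

\begin{proof}
The letters of the other blocks are $O(X^{1-\eta})$. So $\sigma'=O(X^{1-\eta})$ and $\Pi'=1-\sigma'+O(X^{2-2\eta})$.

Let $E=s$ or $ss$. All letters have modulus less than $1$, and the terms of $f_{ss}$ with $|a|\ge2$ total $O(X|y|^2+X^2)$. Hence
\[\Pi'f=1+\sigma_i+O(X^{1-\eta}|y|+X^{2-2\eta}).\]
In the ordinary and signed cases, $1+\sigma_i=\beta_\p$ and $|y|\le X^\epsilon$. In the singular case $|y|\le X^{1/3-\epsilon}$, and
\[\beta_\p=1+(1+\chi)y+O(y^4)=1+\sigma_i+O(X^{4/3-4\epsilon}).\]
For $\chi=1$ this follows from $(1+2y)(1-y)^2=1-3y^2+2y^3$. For $\chi=-1$ it follows from $\beta_\p=(1-y^4)/(1-y^6)$. In each case $1/\beta_\p$ is holomorphic and uniformly bounded, so the estimate follows.

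Let $E=c$. Then $\tau_\p=\Pi f/(\Pi_i\beta_\p)$, and the numerator is the polynomial
\[\Pi f=1+\frac t{1-t}(1-\Pi)=1+t(1-\Pi_i)+O\big(X^{2-\eta}(1+|\Pi_i|)\big).\]
In the ordinary and signed cases $|y|\le X^{-1+\epsilon}$. The error is then $O(X^{1+\eta})$, and the main term equals $\Pi_i\beta_\p$.

In the singular case $|y|\le X^{-1/3-\epsilon}$, so the error is $O(X^{4/3-3\epsilon})$. Put $a=Xy$ and $b=Xy^2$, so that $|a|\le X^{2/3-\epsilon}$ and $|b|\le X^{1/3-2\epsilon}$. The main term is $1-b+(1+\chi)a$, while
\[\Pi_i\beta_\p=\frac{1-b}{[a][ab]}=1-b+(1+\chi)a+O(|ab^2|+|a|^2).\]
This last error is $O(X^{4/3-5\epsilon})$. In all three cases $1/(\Pi_i\beta_\p)$ is holomorphic and uniformly bounded, which gives the estimate.

The final assertion holds because there are $O(q^d)$ places of degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
Write $H=F_E\prod_{j\in I}\theta_j=\sum\gamma_\m u^\m$, so that $p_E(\n)=\sum_{\m\le\n}\gamma_\m$. We use Lemma \ref{zeta} to locate the poles of $T$.

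The denominators in the table have holomorphic reciprocals on $\Delta$, since their arguments lie in the open unit disc. For $E=s,ss$, the prefactors are entire, and $\theta_i$ times the first factor of $T$ is a polynomial.

For $E=c$, the function $D^eR_c$ is a polynomial, so the only pole of $R_c$ on $\Delta$ is at $w=1$, of order at most $e$. It is cancelled, because $\theta_i\zeta(w)L(w/q)$ and $\theta_iK(w)K(w/q)$ are polynomials divisible by $(1-w)^e$ in the ordinary and singular cases respectively. In the signed case $L(w)\zeta(w/q)=(1-w/q)^e$, and $R_c^-$ is constant.

What remains is the factor $K(w^3)$ or $K(w^3/q^2)$ of a singular block. Its poles are simple and satisfy $u^3=\pm q^{2\kappa}$.

By (\ref{fact}) and Lemma \ref{est}, $H$ is therefore holomorphic and bounded on $\Delta$ if block $i$ is ordinary. If block $i$ is singular, the same holds for $(1-u^6q^{-4\kappa})H$. Apply Cauchy's estimate, and in the singular case multiply by the geometric series for $(1-u^6q^{-4\kappa})^{-1}$. This gives
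\[|\gamma_\m|\le C'q^{-r'm_i}\prod_{j\ne i}q^{-\eta m_j},\]
with $r'=\kappa-\epsilon$ or $r'=2\kappa/3$ respectively.

Thus $\sum\gamma_\m$ converges absolutely, and $p_E^J(\n)$ is the sum over the $\m$ with $m_l\le n_l$ for $l\notin J$. This is part 1. The difference $p_E^J(\n)-p_E(\n)$ involves only those $\m$ with $m_i>n_i$ for some $i\in J$. Summing the estimate for each such $i$ gives part 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Let $\Gamma(u)=\sum_{n_i}p_E(\n)u^{n_i}$, which is not identically zero. In view of part 2, we must show that $\theta_i\Gamma$ has radius of convergence at most $q^{\rho_i}$.

Choose $N$ larger than all the fixed sizes. A superscript $0$ will mean that $u_j=0$ for $j\ne i$. At a place with $d>N$, the other variables occur only to powers greater than $N$. So in computing $\Gamma$ we may replace $f$ and $\tau_\p$ at such a place by $f^0$ and $\tau_\p^0$.

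\medskip
\emph{Ordinary blocks.} Let $\p$ be a split place with $d>N$. Its signed and unsigned factors agree. By (\ref{fact}), $\theta_i\Gamma$ is $\tau_\p^0$ times a function holomorphic in $|u|<q^\kappa$.

Now $f_s^0$ vanishes at $y=-(1-X)$, and $f_c^0$ vanishes at $y=1-1/X$. The function $f_{ss}^0$ equals $1$ at $y=0$ and $-X+O(X^2)$ at $y=-1$, so it has a zero in $(-1,0)$ when $d$ is large. In each case $\beta_\p$ is finite and nonzero at this zero. We obtain $d$ distinct zeros of $\theta_i\Gamma$ in $|u|<q^\kappa$.

There are split places of arbitrarily large degree, so $\theta_i\Gamma$ has infinitely many zeros in this disc. It cannot be holomorphic on a larger one.

\medskip
\emph{Singular blocks.} We show that $\Gamma$ has a pole at $u_*=q^{2\kappa/3}$. Since $i\ne0$, the signed and unsigned $f^0$ agree at every place. Hence
\[\Gamma=\Psi\prod_{d>N}f^0=\Psi\,T\prod_{d\le N}\beta_\p^{-1}\prod_{d>N}\tau_\p^0,\]
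where $\Psi\not\equiv0$ is defined like $\Gamma$ but using only the places with $d\le N$. By Lemma \ref{zeta}, $T$ has a simple pole at $u_*$. The $\beta_\p$ are finite and nonzero there. By Lemma \ref{est}, so is the last product when $N$ is large. It remains to prove that $\Psi(u_*)\ne0$.

For $E=s,ss$, the function $\Psi$ is entire. Its coefficients are proportions of elements, so they are nonnegative, and $\Psi(u_*)>0$.

Let $E=c$. Then $\Psi$ is rational with poles only on $|u|=q$. Regard
\[\Pi_if=\frac{(\Pi')^{-1}-t\Pi_i}{1-t}\]
as a power series in the other variables. Its nonconstant coefficients are nonnegative and do not depend on $u$. Its constant term is positive at $u_*$, because $y=X^{-1/3}$ gives $|t\Pi_i|<X^{1/3}$.

For $U$, $Sp$ and $O$, the prefactor $R_c$ is a power of $1-w$ times a series in the other variables with nonnegative coefficients. So, apart from a common factor which is nonzero at $u_*$, the function $\Psi$ is a nonempty finite sum of terms which are positive at $u_*$.

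For $O^\pm$, we extract $\Psi$ from
\begin{equation}\label{two}
\tfrac12\Big(\prod_{d\le N}f\pm\prod_{d\le N}f^-\Big)+\tfrac12u_0D^{-e}\prod_{d\le N}f .
\end{equation}
The signed factors differ from the unsigned ones only in the signs of certain monomials. So the first term of (\ref{two}) consists of some of the terms in the expansion of $\prod f$. If $q$ is odd then $(1-w)^{-e}>0$, and if $n_0=0$ the second term contributes nothing. In both cases the positivity argument applies again.

There remains $O^\pm$ with $q$ even and $n_0\ge1$, where we argue $2$-adically. Let $\mathcal O$ be the valuation ring of a prime above $2$ in $\mathbb Q(q^{1/3})$. Set $w=q^{1/3}$, and use the variables $w_j=u_j/q$ for $j\neq i$. Divide each $f$ and $f^-$ by their common nonzero constant term. The result has the form
\[1+\frac{q^d\big((\Pi')^{-1}-1\big)}{q^d-\chi\Pi_i}.\]
The denominator is a unit, so all nonconstant coefficients lie in $q\mathcal O$. The required monomial is divisible by $w_0$, so its coefficient in the first term of (\ref{two}) lies in $q\mathcal O$. The second term is now
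\[\frac q2\cdot\frac{w_0}{(1-w)\prod_{j\ne i}(1-w_j)}\]
times a series congruent to $1$ modulo $q$. The required coefficient in it is $q/2$ times a unit. The two contributions have different valuations, so $\Psi(u_*)\ne0$.
\end{proof}

\section{Formulas for the Limits}\label{S5}

Write $p_E(\infty)$ for the limit as all block sizes tend to infinity.

\begin{cor}\label{lim}
We have
\[p_E(\infty)=\Lambda\,R_E\prod_\p\Pi f_E,\]
where $R_E$ and $f_E$ are given by Lemma \ref{gf} and (\ref{local}), and all $u_i$ equal $1$. The constant $\Lambda$ and the letters are
\[
\begin{array}{l|c|l}
&\Lambda&Y_\p\\ \hline
GL&(1-1/q)^k&X\ (k\mbox{ times})\\
U&(1+1/q)(1-1/q^2)^k&X\ (k+1\mbox{ times}),\ t\ (k\mbox{ times})\\
Sp,\ O,\ O^\pm&(1-1/q)^{e+k(e+1)}&X\ (k+1\mbox{ times}),\ t\ (k\mbox{ times})
\end{array}
\]
\end{cor}

\begin{proof}
Write $\prod_\p f=\prod_jZ_j(u_j/q)\prod_\p\Pi f$. When all $|u_j|\le q^\eta$, formula (\ref{local}) gives $\Pi f=1+O(X^{2-2\eta})$, so the last product converges. The signed product has no pole at $u_0=1$ and contributes nothing. Now use part 1 of Theorem \ref{main}, noting that $\Lambda$ is the value of $\prod_j\theta_jZ_j(u_j/q)$ at $1$.
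\end{proof}

The same computation applies when only the blocks in $J$ grow. One removes from $f$ only the factors $(1-y)^{-1}$ belonging to those blocks, and extracts a coefficient in the remaining variables.

We spell out the linear case, with $X=q^{-\deg\phi}$. Let $p_E(r,\infty)$ be the limit for the stabilizer of an $r$-space, with $r\ge1$ fixed. It is the coefficient of $u_1^r$ in
\begin{equation}\label{fixed}
(1-1/q)\prod_{\phi\ne z}(1-X)f_E,\qquad\mbox{with letters }y=u_1^dX\mbox{ and }X.
\end{equation}

\subsection{Separable matrices}

Corollary \ref{lim} gives
\[p_s(\infty)=(1-1/q)^k\prod_{\phi\ne z}(1-X)^{k-1}\big(1+(k-1)X\big).\]
In (\ref{fixed}) the factor of $\phi$ is $1+y$. The product is $(1-u_1^2/q)/((1-u_1)(1+u_1/q))$, so
\[p_s(r,\infty)=\frac{(q-1)^2}{q(q+1)}\big(1-(-q)^{-r}\big).\]
This last case is also considered in \cite{B}.

\subsection{Cyclic matrices}

Corollary \ref{lim} gives the product displayed in the introduction. Its factor at $\phi$ has logarithm $kX^2+\big(k-\binom k2\big)X^3+O(X^4)$. For large $q$ we have $\sum_\phi X^2=q^{-1}-\frac12q^{-2}+O(q^{-3})$ and $\sum_\phi X^3=q^{-2}+O(q^{-3})$. These yield the stated expansion $1-\binom k2q^{-2}+O(q^{-3})$.

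In (\ref{fixed}) the factor of $\phi$ is
\[\frac{1+X^3}{1-X^2}\Big(1+\frac{y+y^2+\cdots}{1-X+X^2}\Big).\]
Evaluating the product of the first factors by Lemma \ref{zeta}, we get
\[p_c(r,\infty)=\frac{1-q^{-5}}{1+q^{-3}}\cdot\frac1{q^r}\sum_h\ \prod_{\phi\mid h}\frac1{1-q^{-\deg\phi}+q^{-2\deg\phi}},\]
where $h$ runs over the monic polynomials of degree $r$ with $h(0)\ne0$. This replaces the procedure of \cite{BPG} by one formula for all $r$. The case $r=1$ is the limit in \cite{F2}.

\subsection{Semisimple matrices}

Corollary \ref{lim} gives
\[p_{ss}(\infty)=(1-1/q)^k\prod_{\phi\ne z}(1-X)^k\sum_{a_1,\dots,a_k\ge0}\frac{X^{\sum_ia_i^2+\sum_{i<j}a_ia_j}}{(X;X)_{a_1}\cdots(X;X)_{a_k}}.\]
Put $\mathcal G_a(X)=\sum_{b\geq0}X^{b^2+ab}/(X;X)_b$, and let $ss_{GL}$ be the limit for $GL(n,q)$ found in \cite{F1}. By (\ref{fixed}), $p_{ss}(r,\infty)$ is the coefficient of $u^r$ in
\[ss_{GL}\prod_{\phi\ne z}\ \sum_{a\ge0}\frac{u^{a\deg\phi}X^{a^2}}{(X;X)_a}\,\frac{\mathcal G_a(X)}{\mathcal G_0(X)}.\]
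The functions $\mathcal G_0$ and $\mathcal G_1$ are the two Rogers-Ramanujan series, and $\mathcal G_a=\mathcal G_{a+1}+X^{a+1}\mathcal G_{a+2}$ (see \cite{GIS}). So $p_{ss}(r,\infty)/ss_{GL}$ is a polynomial, with coefficients rational in $q$, in the values of $\mathcal G_1/\mathcal G_0$ at $q^{-1},\dots,q^{-r}$. For $r=1$ it is the ratio of the two Rogers-Ramanujan products obtained in \cite{F2}.

\begin{thebibliography}{BGGP}

\bibitem[B]{B} S. Brown, Finite reducible matrix algebras, Ph.D. thesis, University of Western Australia.

\bibitem[BGGP]{BGGP} S. Brown, M. Giudici, S. P. Glasby and C. E. Praeger, Proportion of cyclic matrices in maximal reducible matrix algebras, arXiv:1405.6609.

\bibitem[BPG]{BPG} S. Brown, C. E. Praeger and M. Giudici, Proportions of cyclic matrices in maximal reducible matrix groups and algebras, arXiv:1105.4078.

\bibitem[CO]{CO} C. Cuenca and G. Olshanski, Infinite-dimensional groups over finite fields and Hall-Littlewood symmetric functions, arXiv:2102.01947.

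\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, Cambridge University Press, 1991.

\bibitem[E]{E} T. Estermann, On certain functions represented by Dirichlet series, \emph{Proc. London Math. Soc.} 27 (1928).

\bibitem[F1]{F1} J. Fulman, Cycle indices for the finite classical groups, \emph{J. Group Theory} 2 (1999).

\bibitem[F2]{F2} J. Fulman, Finite affine groups: cycle indices, Hall-Littlewood polynomials, and probabilistic algorithms, arXiv:math/0009182.

\bibitem[FNP]{FNP} J. Fulman, P. M. Neumann and C. E. Praeger, A generating function approach to the enumeration of matrices in classical groups over finite fields, \emph{Mem. Amer. Math. Soc.} 176 (2005).

\bibitem[GIS]{GIS} K. Garrett, M. E. H. Ismail and D. Stanton, Variants of the Rogers-Ramanujan identities, \emph{Adv. Appl. Math.} 23 (1999).

\bibitem[G]{G} J. A. Green, The characters of the finite general linear groups, \emph{Trans. Amer. Math. Soc.} 80 (1955).

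\bibitem[HS]{HS} R. Hotta and T. A. Springer, A specialization theorem for certain Weyl group representations and an application to the Green polynomials of unitary groups, \emph{Invent. Math.} 41 (1977).

\bibitem[Ka]{Ka} N. Kawanaka, Generalized Gelfand-Graev representations and Ennola duality, \emph{Adv. Stud. Pure Math.} 6 (1985).

\bibitem[Ku]{Ku} J. P. S. Kung, The cycle structure of a linear transformation over a finite field, \emph{Linear Algebra Appl.} 36 (1981).

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[NV]{NV} H. H. Nguyen and R. Van Peski, Universality for cokernels of random matrix products, arXiv:2209.14957.

\bibitem[R]{R} S. Ram, Subspace profiles over finite fields and $q$-Whittaker expansions of symmetric functions, arXiv:2309.16607.

\bibitem[SV]{SV} J. Shen and R. Van Peski, Groups with pairings, Hall modules, and Hall-Littlewood polynomials, arXiv:2504.12405.

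\bibitem[St]{St} R. Stong, Some asymptotic results on finite vector spaces, \emph{Adv. Appl. Math.} 9 (1988).

\bibitem[W1]{W1} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} 3 (1963).

\bibitem[W2]{W2} G. E. Wall, Counting cyclic and separable matrices over a finite field, \emph{Bull. Austral. Math. Soc.} 60 (1999).

\end{thebibliography}

\end{document}
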